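\documentclass[aps,prb,twocolumn,amsmath]{revtex4}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Aging dynamics of unfrustrated Ising magnets: an exact criterion for the magnetization data they can reproduce}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Aging and memory in the ferromagnetic phase of reentrant ferromagnets have been taken as evidence of frustration. We determine what such measurements can establish for Ising magnets with heat-bath dynamics, under arbitrary temperature and field histories of finite duration. The smallest uniform error with which purely ferromagnetic bonds can reproduce a prescribed magnetization is one half of the largest violation of a single inequality: for a given thermal history, a larger field history cannot give a smaller magnetization. This optimum is approached by nearest-neighbor ferromagnets with designed couplings on a square bilayer, below their Curie temperature. If antiferromagnetic bonds are allowed but frustrated loops are not, every continuous, causal and odd response can be reproduced, including that of any finite spin glass. In particular, a ferromagnet can show any temperature dependence of the peak time $t_{cr}$ of the relaxation rate, and any shape of the thermoremnant memory curve. Magnetization measurements of finite duration cannot certify frustration without further assumptions about the couplings.
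\end{abstract}

\maketitle

\section{\label{intro}INTRODUCTION}

Aging has been observed in the ferromagnetic (FM) phase of several reentrant ferromagnets, as well as in their reentrant spin glass (RSG) phase.\cite{Jonason,Vincent,Suzuki} Suzuki and Suzuki\cite{Suzuki} studied stage-2 Cu$_{0.8}$Co$_{0.2}$Cl$_{2}$ graphite intercalation compound (GIC), for which $T_{RSG}\approx3.3$ K and $T_{c}\approx8.7$ K. After zero-field cooling (ZFC) and a wait time $t_{w}$, the relaxation rate $S_{ZFC}=(1/H)\,dM_{ZFC}/d\ln t$ peaks at a time $t_{cr}$. They found $t_{cr}\approx0.37t_{w}$ at 8.0 K. At 5.5 K, where $t_{cr}(T)$ has a local maximum, they found $t_{cr}\approx2.8t_{w}$ for $t_{w}=10^{4}$ sec. They attributed this maximum to frustration of the FM phase, and took the memory of the thermoremnant magnetization (TRM) as supporting evidence.

Whether such effects require frustration is an old question. Vincent et al.\cite{Vincent} called for studies of unfrustrated ferromagnets to separate frustration from pinning. Jim\'enez et al.\cite{Jimenez} found rejuvenation and memory in simulations of a diluted ferromagnet. Sasaki et al.\cite{Sasaki} obtained TRM aging and field-cooled (FC) memory from independent particles, and proposed ZFC aging and memory as tests for spin glass dynamics. More recent simulations associate rejuvenation in spin glasses with temperature chaos.\cite{Janus} Each of these works treats particular models and protocols. We know of no previous characterization of all the responses that an unfrustrated magnet can have.

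In this paper we give that characterization for Ising magnets. Ferromagnets obey a well-known monotonicity in the field,\cite{Liggett} related to the no-passing rule.\cite{Middleton} We prove that this is the only restriction beyond causality and spin reversal, and we find the exact fitting error for data that violate it. For unfrustrated magnets with bonds of both signs, this restriction also disappears. The work is analytical, and no experiment or simulation is reported.

The proof borrows several ideas. Symmetric networks can simulate acyclic circuits by means of graded couplings,\cite{Gupta,Sima} and zero-temperature Ising dynamics can simulate monotone circuits from a prepared state.\cite{Moore} Monotone functions have min--max representations,\cite{Sill,Mikulincer} and repeated majority votes amplify a bias.\cite{Neumann} Equilibrium universality of spin models was proved in Ref.~\onlinecite{Cuevas}. Our problem differs in that the initial state is random, every spin has the same moment and update rate, and the only inputs are a uniform field and the temperature. The sample itself has to measure time, field and temperature, and to store the results.

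\section{\label{proc}THEORETICAL PROCEDURE}

A \emph{sample} is a finite or periodic graph with spins $\sigma_{i}=\pm1$ and energy $-\sum_{\langle ij\rangle}J_{ij}\sigma_{i}\sigma_{j}-H\sum_{i}\sigma_{i}$. Boltzmann's constant and the moment of a spin are set to 1. The sample is a \emph{ferromagnet} if all $J_{ij}\ge0$. It is \emph{unfrustrated} if the product of the nonzero couplings around every loop is positive.

Each spin is updated at the times of an independent Poisson process of rate $\nu$. At an update at time $s$ it becomes $+1$ with the heat-bath probability
\begin{equation}
\frac12\left[1+\tanh\frac{H(s)+\sum_{j}J_{ij}\sigma_{j}}{T(s)}\right].
\label{bath}
\end{equation}
At $s=0$ the spins are independent and unbiased. This represents the high-temperature anneal that precedes each measurement.

A \emph{run} $x=(t_{a},T,H)$ consists of an age $t_{a}\in(0,t_{\max}]$ and two right-continuous histories on $[0,t_{\max}]$, with
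\[
0<T_{\min}\le T(s)\le T_{\max},\qquad |H(s)|\le H_{\max}.
\]
Its result $M(x)$ is the expected magnetization per spin at age $t_{a}$. The reversed run is $\bar x=(t_{a},T,-H)$. We write $x\preceq y$ if the two runs have the same age and
\begin{equation}
T_{x}(s)=T_{y}(s),\quad H_{x}(s)\le H_{y}(s)\quad\text{for }s<t_{a}.
\label{order}
\end{equation}

The distance between runs is the difference of their ages plus the uniform distances between their histories. Let $\mathcal R$ be a compact set of runs, closed under reversal. It may be any finite list of measurements together with their reversals. It may also be the set of all runs with $t_{a}\ge t_{\min}>0$ and given bounds on the sweep rates of $T$ and $H$.

The \emph{data} are a continuous function $F:\mathcal R\to[-1,1]$ with $F(\bar x)=-F(x)$. They are \emph{causal} if $F(x)=F(y)$ whenever both $x\preceq y$ and $y\preceq x$. The function $M$ of every sample is odd and causal. We define
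\begin{equation}
D(F)=\sup_{x\preceq y}\,[F(x)-F(y)]\ \ge0
\label{defD}
\end{equation}
and $\|M-F\|=\sup_{x\in\mathcal R}|M(x)-F(x)|$.

\section{\label{result}RESULT}

\subsection{\label{resA}Criterion for the absence of frustration}

\begin{theorem}
Let $\mathcal R$ and $F$ be as above, and let $\varepsilon>0$.

(a) Every ferromagnet, at every rate $\nu$, satisfies $\|M-F\|\ge D(F)/2$. For every sufficiently large $\nu$ there is a ferromagnet with
\begin{equation}
\|M-F\|\le D(F)/2+\varepsilon .
\label{main}
\end{equation}
It can be chosen as a connected, doubly periodic nearest-neighbor subgraph of the bilayer $\mathbb Z^{2}\times\{0,1\}$, with Curie temperature above $T_{\max}$.

(b) If $F$ is causal, then for every sufficiently large $\nu$ there is an unfrustrated sample of the same geometry with $\|M-F\|\le\varepsilon$.
\end{theorem}

One sample serves for all runs in $\mathcal R$. Some condition on $\nu$ is unavoidable, since $|dM/dt_{a}|\le2\nu$.

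The lower bound is the standard coupling argument.\cite{Liggett} Let $x\preceq y$, and drive both runs with the same initial state, update times and uniform random numbers. If all $J_{ij}\ge0$, expression~(\ref{bath}) is nondecreasing in the field and in the neighboring spins. The configurations therefore remain ordered, and $M(x)\le M(y)$. Hence $F(x)-F(y)\le2\|M-F\|$.

The upper bounds are proved in Secs.~\ref{resB}--\ref{resD} and applied in Secs.~\ref{resE} and \ref{resF}.

\subsection{\label{resB}Networks of strongly coupled spins}

We first introduce \emph{ideal networks}. Their spins have the update times and random initial state of Sec.~\ref{proc}, but follow simpler rules. There are five kinds of elements.

(1) A \emph{reference pair} consists of two spins, each of which copies the other. After the first update they share forever a common unbiased value, which is the output.

(2) A \emph{copy spin} copies its input. Chains of copy spins form wires, which may branch.

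(3) A \emph{gate} takes the majority of three inputs. It is an AND gate if one input is held at $-$, and an OR gate if one input is held at $+$.

(4) A \emph{memory pair} consists of spins $m$ and $m'$. The spin $m$ takes the majority of $m'$ and two inputs. The output $m'$ copies $m$.

(5) A \emph{trigger} of length $\ell$ and offset $\theta$ is a chain $p_{1},\dots,p_{\ell+1}$ with inputs $p_{0}$ and $c_{k},b_{k}$ ($1\le k\le\ell$). For $1\le k\le\ell$, let
\begin{equation}
N_{k}=p_{k-1}+p_{k+1}+2c_{k}+2b_{k}.
\label{Nk}
\end{equation}
If $N_{k}\ne0$, the spin $p_{k}$ takes the sign of $N_{k}$. If $N_{k}=0$, it becomes $+$ with probability $\frac12[1+\tanh((H+\theta b_{k})/T)]$. The output $p_{\ell+1}$ copies $p_{\ell}$.

Inputs are taken only from outputs of other elements, and the connections between elements contain no directed cycle. All five rules are invariant under reversal of all spins together with $H$.

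\begin{lemma}\label{lem1}
Fix $\nu$ and a finite ideal network. Its bonds can be given ferromagnetic couplings, all at least $g$, such that the heat-bath dynamics and the ideal dynamics can be made to agree on $[0,t_{\max}]$ with probability tending to 1 as $g\to\infty$, uniformly in the run. This remains true if further spins are attached to copy spins by bonds of strength $g$.
\end{lemma}

\emph{Proof.} Assign to each element an integer rank $q\ge2$, smaller than the ranks of the elements that supply its inputs. Give its internal bonds and its input bonds the strength $J=g^{q}$. The only exceptions are the bonds of a trigger to $c_{k}$ and $b_{k}$, which get $2J$ and $2J+\theta$.

The local field on a trigger spin $p_{k}$ with $k\le\ell$ is exactly $JN_{k}+\theta b_{k}+H$. On any other spin, it is $J$ times the sum of the one or three spins that its rule reads, plus $O(g^{q-1})$. That sum is odd and so cannot vanish. Thus expression~(\ref{bath}) tends to the ideal probability, uniformly in the configuration and the run. Using the same random numbers for both dynamics, the probability of any disagreement is at most this vanishing difference times the expected number of updates. $\square$

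The large couplings matter for a physical reason. A field much weaker than $J$ can steer a domain wall along a trigger, because moving the wall costs almost no exchange energy on the scale $J$. When the wall leaves the chain it releases an energy of order $J$, which drives the elements of lower rank.

\subsection{\label{resC}Clocks and latches}

We now study ideal networks as $\nu\to\infty$. ``With high probability'' means with probability tending to 1, uniformly over the runs concerned. Put
\begin{equation}
Q=\lceil(\ln\nu)^{2}\rceil,\qquad\eta=\nu^{-1/5}.
\end{equation}
Our networks will have $O(\nu^{3/2})$ spins. Apart from the delay lines and output combs defined below, the number of spins, including wires, will be bounded by a power of $\ln\nu$.

The probability that some spin goes without an update for a time $2Q/\nu$ is $O(\nu^{5/2}e^{-Q})$. We work on the complementary event. A signal then passes through $O(\nu^{3/4})$ successive copy spins or gates in a time $o(\eta)$. In particular, a gate whose value is forced by some of its inputs takes that value within such a time, whatever its other inputs do.

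Take two reference pairs, with outputs $a$ and $b$. In this subsection we condition on $a=+$ and $b=-$. This does not affect the initial values or update times of other spins. Wires carrying $a$ and $b$ supply the constants for AND and OR gates after a time $o(\eta)$.

\begin{lemma}\label{lem2}
For $0<s<t_{\max}$ there is a \emph{rising clock} whose output, with high probability, is $-$ throughout $[\eta,s-\eta]$ and $+$ throughout $[s+\eta,t_{\max}]$. There is also a \emph{falling clock} with the opposite outputs.
\end{lemma}

\emph{Proof.} Feed $a$ into $Q$ separate \emph{delay lines}, each a chain of $L=\nu[s+o(\eta)]$ copy spins. The clock output is the AND of their ends.

For one line, let $\Theta(s')$ be the first time by which its $L$ spins have been updated in order, starting after time $s'$. Then $\Theta(s')-s'$ is a sum of $L$ independent exponential times of mean $1/\nu$. By Chebyshev's inequality it differs from $s$ by more than $\eta/4$ with probability $O(\nu^{-3/5})$. So, with high probability, all $Q$ lines satisfy
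\[
\Theta(0)\ge s-\eta/4,\qquad\Theta(\eta/4)\le s+\eta/2 .
\]

Trace the value at the end of a line backward through the most recent updates. After $\Theta(\eta/4)$, the trace reaches the input at a time later than $\eta/4$, so the value is $+$. This proves the claim for $[s+\eta,t_{\max}]$.

Before $\Theta(0)$, the trace ends at the initial value of a spin in the same line. Which spin it is depends only on the update times. Given all update times, the clock output at any instant of $[\eta,s-\eta]$ is therefore the AND of $Q$ independent unbiased spins. It is $+$ with probability $2^{-Q}$. The output spin has $O(\nu)$ updates with high probability, and $\nu2^{-Q}\to0$.

Exchanging $a$ and $b$ gives the falling clock. $\square$

A \emph{detector} is a network with one output, fed by $a$ and $b$. We say that it \emph{reads} $+$ on a run if, with high probability, its output is $+$ throughout $[t_{a}-\eta,t_{a}]$. Reading $-$ is defined in the same way.

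\begin{lemma}\label{lem3}
Let $I\subset(0,t_{\max})$ be a closed interval of positive length, and fix $\gamma>0$, $H_{*}$ and $T_{*}>\gamma$. There are detectors, called \emph{latches}, with the following readings on runs with $t_{a}\ge\max I$.

(i) $+$ if $H\ge H_{*}+\gamma$ on $I$, and $-$ if $H\le H_{*}-\gamma$ on $I$.

(ii) $+$ if $T\ge T_{*}+\gamma$ on $I$, and $-$ if $T\le T_{*}-\gamma$ on $I$.

(iii) The readings opposite to (ii).
\end{lemma}

\emph{Proof.} Choose a window $[s_{1},s_{2}]$ in the interior of $I$. Let $r$ be a rising clock at $s_{1}$, and let $c$ be the AND of $r$ and a falling clock at $s_{2}$. Connect a trigger with $p_{0}=a$, all $b_{k}=b$ and all $c_{k}=c$. Connect $p_{\ell+1}$ and $r$ to a memory pair, whose output is the output of the latch.

When $c_{k}=-$, Eq.~(\ref{Nk}) forces $p_{k}=-$. Hence at time $s_{1}-\eta$ the trigger and the memory pair are entirely $-$. All $c_{k}$ are $+$ on $[s_{1}+2\eta,s_{2}-\eta]$, and they are $-$ after $s_{2}+2\eta$.

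Suppose that $p_{\ell+1}$ stays $-$ on $[s_{1}-\eta,s_{2}+3\eta]$. It then stays $-$ afterward, and so does the memory pair. Suppose instead that $p_{\ell+1}=+$ from the middle of the window until $s_{2}-\eta$. Both inputs of the memory pair are then $+$, so $m=m'=+$. This state is permanent, because $r$ remains $+$. It remains to decide which case occurs.

Consider an \emph{open} trigger, with all $c_{k}=+$, started entirely $-$. Its configuration consists of $X$ plus spins followed by minus spins. At a tie, the odds in favor of $+$ are $\exp[2(H-\theta)/T]$. First let these odds be a constant $\rho\le1$. Then $X$ is a birth--death chain with the rates
\begin{align*}
X\to X+1:&\quad\nu\rho/(1+\rho)&&(0\le X<\ell),\\
X\to X-1:&\quad\nu/(1+\rho)&&(1\le X\le\ell).
\end{align*}
From $\ell$ it moves at rate $\nu$ to $\ell+1$, where it is absorbed. We call this event firing.

Without the last transition, the stationary weights are proportional to $\rho^{k}$. The chain started at 0 stays stochastically below its stationary law, so it is at $\ell$ with probability at most $\rho^{\ell}$. Therefore
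\begin{equation}
P(\text{firing within }t_{\max})\le\nu t_{\max}\rho^{\ell}.
\label{nofire}
\end{equation}
If $\lambda_{k}$ is the upward rate at $k$, the mean passage time from $k$ to $k+1$ is $(\lambda_{k}\rho^{k})^{-1}\sum_{j\le k}\rho^{j}$. We have $\lambda_{k}\ge\nu\rho/2$ for $k<\ell$ and $\lambda_{\ell}=\nu$. Summing over $k$ gives
\begin{equation}
\langle\text{firing time}\rangle\le2(\ell+1)^{2}\rho^{-\ell}/\nu .
\label{fire}
\end{equation}

The trigger rule is monotone in the chain spins, in the $c_{k}$ and in the odds. If the actual odds are at most $\rho$ on $I$, the actual trigger lies below the open trigger started at $s_{1}-\eta$, and Eq.~(\ref{nofire}) applies. If they are at least $\rho$ on $I$, it lies above the open trigger started at $s_{1}+2\eta$ until time $s_{2}-\eta$. Equation~(\ref{fire}) and Markov's inequality then apply.

For (i), take $\ell=Q$ and $\theta=H_{*}$. In the first case we use $\rho=1$, and the right side of Eq.~(\ref{fire}) tends to zero. In the second we use $\rho=e^{-2\gamma/T_{\max}}$, and the right side of Eq.~(\ref{nofire}) tends to zero.

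For (ii), take $\ell=1$ and $\theta=(T_{*}/2)\ln\nu$. The odds are $e^{2H/T}\nu^{-T_{*}/T}$, where the first factor is bounded above and below. If $T\ge T_{*}+\gamma$, we can take a lower bound $\rho$ with $\nu\rho\to\infty$. If $T\le T_{*}-\gamma$, we can take an upper bound with $\nu\rho\to0$. Equations~(\ref{fire}) and (\ref{nofire}) give the two readings.

For (iii), exchange $a$ and $b$ in the latch of (ii). By symmetry this reverses its output and replaces $H$ by $-H$, and (ii) holds for every field history. $\square$

\begin{lemma}\label{lem4}
If $x\not\preceq y$, some detector reads $+$ on a neighborhood of $x$ and $-$ on a neighborhood of $y$.
\end{lemma}

\emph{Proof.} If the ages differ, use a rising or falling clock set between them. Otherwise, at some time before the common age $t_{a}$, either $T_{x}\ne T_{y}$ or $H_{x}>H_{y}$. By right continuity there is a closed interval $I\subset(0,t_{a})$ on which one of the following holds:
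\begin{gather*}
\inf T_{x}>\sup T_{y},\qquad\inf T_{y}>\sup T_{x},\\
\inf H_{x}>\sup H_{y}.
\end{gather*}
Apply Lemma~\ref{lem3} with a threshold in the middle of the gap and $\gamma$ equal to a quarter of the gap. Its conditions then persist under small changes of either run. $\square$

\subsection{\label{resD}Construction of the sample}

\emph{Comparison with one level.} Fix $\delta>0$ and put $d=D(F)/2+\delta$. For a level $u\in(0,1)$ define the compact sets
\[
\mathcal A_{u}=\{F\ge u+d\},\qquad\mathcal B_{u}=\{F\le u-d\}.
\]
For $x\in\mathcal A_{u}$ and $y\in\mathcal B_{u}$ we have $F(x)-F(y)>D(F)$. Hence $x\not\preceq y$, and Lemma~\ref{lem4} provides a detector for this pair.

For fixed $x$, finitely many of the neighborhoods of the runs $y$ cover $\mathcal B_{u}$. The AND of the corresponding detectors reads $-$ on $\mathcal B_{u}$ and $+$ near $x$. Finitely many of these neighborhoods of runs $x$ cover $\mathcal A_{u}$. Let $G_{u}$ be the OR of the corresponding ANDs. If one of the two sets is empty, let $G_{u}$ be the appropriate constant.

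Given $(a,b)=(+,-)$, the network $G_{u}$ reads $+$ on $\mathcal A_{u}$ and $-$ on $\mathcal B_{u}$. The number of detectors in it does not depend on $\nu$. Here and below, a gate shortens the final time interval in the definition of a reading only by $o(\eta)$, which has no effect on the argument.

\emph{Removal of the conditioning.} A \emph{module} consists of its own two reference pairs, the network $G_{u}$, and a final gate
\[
Y=\mathrm{maj}(a,b,G_{u}).
\]
The four values of $(a,b)$ are equally likely. Write $z=F(x)-d$. The module reads $+$ in each of three cases:
\begin{itemize}
\item $(a,b)=(+,+)$, for every run.
\item $(a,b)=(+,-)$ and $z\ge u$, since then $x\in\mathcal A_{u}$.
\item $(a,b)=(-,+)$ and $z\ge-u$. In this case $\bar x\in\mathcal B_{u}$. By spin reversal, $G_{u}$ behaves as the negative of $G_{u}$ on the run $\bar x$ with references $(+,-)$.
\end{itemize}
So $Y=+$ throughout the final interval with probability at least $3/4-o(1)$ if $z\ge u$, and at least $1/2-o(1)$ if $z\ge-u$.

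Feed $3^{h}$ independent modules into a ternary tree of majority gates. Each generation transforms a lower bound $p$ on this probability into $\phi(p)=3p^{2}-2p^{3}$. The map $\phi$ is increasing on $[0,1]$, fixes $1/2$, and its iterates send $3/4$ to 1. Choose $h$ so that $\phi^{h}(3/4)\ge1-\delta/2$.

Let the root drive a \emph{comb} of copy spins filling a square of side $\lceil\nu^{3/4}\rceil$. Signals reach every spin of the comb in a time $o(\eta)$. The mean spin of the comb at age $t_{a}$ is thus at least $\psi_{u}(z)-\delta-o(1)$, where
\begin{equation}
\psi_{u}(z)=\begin{cases}1,&z\ge u,\\0,&-u\le z<u,\\-1,&z<-u.\end{cases}
\end{equation}

\emph{Sum over levels.} A \emph{cell} contains one such tree and comb for each of the $K$ levels $u_{j}=(j-\frac12)/K$, $1\le j\le K$. Counting levels shows that, for every $z\le1$,
\begin{equation}
\frac1K\sum_{j=1}^{K}\psi_{u_{j}}(z)\ge z-\frac1{2K}.
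\label{levels}
\end{equation}

\emph{Placement on the lattice.} No spin needs more than four bonds. Place the pairs and triggers as straight segments in the lower layer, with the inputs $c_{k}$ and $b_{k}$ on opposite sides of each trigger. Space the elements widely, route the wires along the lattice, and lift one wire to the upper layer at each crossing. Unused sites are empty and unused bonds have $J_{ij}=0$.

Without the delay lines and combs, there are only polylogarithmically many elements in $\nu$. They and their wires fit in a region whose side is a power of $\ln\nu$. Bring each delay line to its required length by a hairpin outside this region, and place the combs outside it as well. This meets the size assumptions of Sec.~\ref{resC}.

Repeat the cell periodically in the plane. Join the $K$ combs to each other, and to combs of the adjacent cells in both directions, by chains of additional spins with coupling $g$. These chains need $O(\nu)$ sites per cell. The combs contain about $K\nu^{3/2}$ spins, while all other parts contain $\nu^{1+o(1)}$. The fraction of spins outside the combs therefore tends to zero.

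\emph{Proof of (a).} Choose $\delta$ and $K$ first, then $\nu$, and finally $g$. Lemma~\ref{lem1} and Eq.~(\ref{levels}) give, for all $x\in\mathcal R$,
\begin{equation}
M(x)\ge F(x)-\frac{D(F)}2-2\delta-\frac1{2K}-e,
\end{equation}
where $e$ is arbitrarily small for large $\nu$ and then large $g$. Both $M$ and $F$ are odd, so the same inequality at $\bar x$ gives the matching upper bound on $M(x)$. This proves Eq.~(\ref{main}).

The sample is connected and doubly periodic, and all its couplings are at least $g$. Its random-cluster measure dominates independent bond percolation with parameter $\tanh(g/T)$.\cite{Grimmett} For large $g$ this percolates at every $T\le2T_{\max}$, so the Curie temperature exceeds $T_{\max}$.

\emph{Proof of (b).} Take $d=\delta$. For $x\in\mathcal A_{u}$ and $y\in\mathcal B_{u}$, causality excludes that both $x\preceq y$ and $y\preceq x$. Only one case is not covered by Lemma~\ref{lem4}: the ages agree and $\sup H_{x}<\inf H_{y}$ on some closed interval before that age.

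In this case use the field latch of Lemma~\ref{lem3}(i), and change the sign of every bond that joins $p_{1},\dots,p_{\ell+1}$ to other spins. In the variables $-p_{k}$, this is the original trigger in the field $-H$. With a suitable threshold it reads $+$ near $x$ and $-$ near $y$. Every loop contains an even number of the changed bonds, so the sample is unfrustrated. Lemma~\ref{lem1} and the spin reversal symmetry still hold, and the rest of the proof is unchanged. $\square$

\subsection{\label{resE}Aging behavior of $S_{ZFC}(t)$}

In a ZFC run the sample is quenched to $T$, a field $H>0$ is applied after a wait time $t_{w}$, and the magnetization is read at $t_{a}=t_{w}+t$. Consider the stretched exponential used in Ref.~\onlinecite{Suzuki}, with a relaxation time proportional to $t_{w}$:
\begin{equation}
F=H\left\{\chi_{0}-A\exp\left[-\left(\frac{t}{\kappa t_{w}}\right)^{1-n}\right]\right\}.
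\label{kww}
\end{equation}
Here $\chi_{0}$, $A$, $\kappa$ and $n$ are arbitrary functions of $T$, subject to $0<A\le\chi_{0}\le1/H$, $\kappa>0$ and $n<1$. With $\xi=(t/\kappa t_{w})^{1-n}$, the relaxation rate is $A(1-n)\xi e^{-\xi}$. It peaks at $t_{cr}=\kappa(T)t_{w}$.

Take any finite set of such runs at one field strength, together with their reversals. Runs at different temperatures or ages are not comparable under $\preceq$. At equal temperature and age, a smaller $t_{w}$ means a larger field history. It also means a larger value of $(t_{a}-t_{w})/t_{w}$, and hence of $F$. A reversed run lies below an unreversed one, and their values of $F$ have the corresponding signs. Thus $D(F)=0$.

By Theorem 1(a), a single ferromagnet reproduces all these curves to any accuracy. The same holds for the finite differences from which $S_{ZFC}$ is obtained.

In summary, the function $t_{cr}(T)/t_{w}$ is unrestricted in a ferromagnet. It can equal 0.37 at 8.0 K, have a local maximum of 2.8 at 5.5 K, and rise steeply below 3.3 K, all within one FM phase.

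\subsection{\label{resF}Genuine TRM and other memory effects}

Consider a finite set of runs in which each combination of age and preceding thermal history occurs with only one field history, which is nonnegative and not identically zero before that age. After adding the reversed runs, the only relations are $x\preceq x$ and $\bar x\preceq x$. Hence $D(F)=0$ for \emph{any} assignment of values in $[0,1]$ to the original runs.

The genuine TRM measurement has this form. Its stop curves and its reference curve have different thermal histories. Their difference $\Delta M_{TRM}$ can therefore have any shape, provided that the curves themselves lie in $[0,1]$. This includes the sharp peaks near the stop temperature, the broad peaks, and the negative minimum near 8 K reported in Ref.~\onlinecite{Suzuki}. The same argument covers memory dips in the ZFC magnetization, the FC memory protocol with field-off stops, and a flat FC curve.

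The theorem also applies to all protocols in $\mathcal R$ at once. Suppose that the data are a causal linear response,
\begin{equation}
F(x)=\int_{0}^{t_{a}}R(t_{a},s;T)\,H(s)\,ds ,
\end{equation}
where $R$ depends on the thermal history before $t_{a}$. If $R\ge0$, then $D(F)=0$ and one ferromagnet reproduces the response.

Finally, take any finite Ising spin glass, with its own couplings and update rate. Its magnetization is odd and causal, and it is continuous in the run because it solves a finite master equation. By Theorem 1(b), one unfrustrated sample matches it within $\varepsilon$ on the whole of $\mathcal R$, with no assumption of linearity.

\section{\label{dis}DISCUSSION}

We first compare the theorem with the two closest earlier results. Sasaki et al.\cite{Sasaki} showed that some memory effects occur without interactions, and identified ZFC aging and ZFC memory as effects that their independent particles lack. These remain useful tests against that model, but Secs.~\ref{resE} and \ref{resF} show that a ferromagnet can pass them. Jim\'enez et al.\cite{Jimenez} found a resemblance between one ferromagnet and a spin glass under temperature cycles, using a susceptibility estimated from the autocorrelation function. Theorem 1 concerns the actual response to a field, holds for every protocol, and gives the optimal error.

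The theorem also identifies the measurements that do constrain the signs of the bonds. They compare two ordered field histories at the same age and thermal history. For ZFC data, $\chi_{ZFC}=M_{ZFC}/H$ must be nonincreasing in $t_{w}$ at fixed $t_{w}+t$. In a ferromagnet, therefore,
\begin{equation}
\left.\frac{\partial\chi_{ZFC}}{\partial t_{w}}\right|_{t}\le\frac{S_{ZFC}}{t}.
\end{equation}
A negative remanence after a positive field pulse is likewise forbidden. A violation proves that some bonds are antiferromagnetic. By part (b), it still does not prove that any loop is frustrated.

The scope of the result should be kept in mind. The samples are designed for the data, their couplings are very large and strongly graded, and we have given no numerical bound on the required $\nu$. They are not proposed as models of the GIC, whose spins are not of Ising type and which may well be frustrated. The theorem does not question the measurements of Ref.~\onlinecite{Suzuki}. It shows that an inference from those curves to frustration needs an additional hypothesis, such as a bound on the couplings or a specified distribution of independent random bonds. We have not characterized the possible responses under such hypotheses. Limits of infinite time, and probes other than the mean magnetization, are also outside the theorem.

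\section{\label{conc}CONCLUSION}

For Ising magnets with heat-bath dynamics, the best uniform fit of a ferromagnet to magnetization data of finite duration has error exactly $D(F)/2$, as an infimum over samples and update rates. Monotonicity in the field history is thus the complete criterion for ferromagnetic bonds. Unfrustrated magnets with bonds of both signs approximate every continuous, causal and odd response. Both results hold with nearest-neighbor couplings on a square bilayer. A local maximum of $t_{cr}(T)$ and the memory anomalies of the TRM can occur in the ordered phase of a magnet with only ferromagnetic bonds, so they do not by themselves establish frustration.

\end{document}
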